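\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A criterion for eigenstate thermalization]
{A necessary and sufficient condition for strong eigenstate thermalization of Clifford automata}
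\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which translation invariant Clifford quantum cellular automata satisfy the strong eigenstate thermalization hypothesis along a density one set of prime lengths. The answer holds in every lattice dimension and for any number of qudits per site: no observable may stay confined near a moving hyperplane, and no power of the automaton may preserve a nonzero isotropic submodule. The same condition characterizes the thermalization of all initial states. The proof combines an entropy bound coming from the uncertainty principle with a rigidity statement for a higher rank abelian action in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The Eigenstate Thermalization Hypothesis (ETH) predicts that local measurements cannot tell an eigenstate of a chaotic spin system from thermal equilibrium~\cite{Deutsch,Srednicki}. For a periodically driven system, equilibrium is the maximally mixed state. The weak form of the hypothesis concerns most eigenstates, and it is known for large classes of translation invariant systems, chaotic or not~\cite{BKL,KLW}. The strong form concerns \emph{all} eigenstates and is the many-body counterpart of quantum unique ergodicity. It is supported by numerics~\cite{KIH} and proved for random models with nonlocal interactions~\cite{CES,SHRE}, but it has exceptions. Given a class of local dynamics, the problem is to decide which of its members satisfy it.

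In the semiclassical setting, commuting symmetries give a way to attack such questions. Building on~\cite{AS}, Rivi\`ere and Wolf~\cite{RW} studied joint eigenfunctions of commuting quantized automorphisms of a torus. The uncertainty principle bounds the entropy of a limit measure from below, and the rigidity theorem of Einsiedler and Lindenstrauss~\cite{EL} turns this entropy into a Lebesgue component. In this article we carry their strategy over to the thermodynamic limit. We use it to solve the problem above, along almost all prime lengths, for the class of translation invariant Clifford dynamics.

\subsection{Clifford automata}

Fix a prime $p$ and integers $d,q\geq1$. Each site of $\Z^d$ carries $q$ qudits of dimension $p$. Set
$$R=\F_p[u_1^{\pm1},\ldots,u_d^{\pm1}],\qquad M=R^{2q}.$$
We view $\xi=\sum_a\xi_au^a\in M$ as a finitely supported map $\Z^d\to\F_p^{2q}$, and we put $\omega(\xi,\eta)=\sum_a\omega_0(\xi_a,\eta_a)$, where $\omega_0$ is the standard symplectic form. A \emph{Clifford automaton} is a matrix $A\in\operatorname{GL}(2q,R)$ preserving $\omega$~\cite{SVW}. Every translation invariant Clifford circuit of finite depth defines one.

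On the torus $(\Z/L\Z)^d$, the Hilbert space is $\mathcal H_L=(\C^p)^{\otimes qL^d}$. It carries the Pauli (or Weyl) operators $W(\xi)$ and the translations $T_a$. A \emph{Floquet operator} for $A$ is a unitary $U_L$ which commutes with the translations and satisfies
$$\forall\xi,\qquad U_L^*\,W(\xi)\,U_L\in\mathbb S^1\cdot W(A\xi).$$
See \S\ref{ss:qm} for details. A \emph{local observable} $O$ is a finite linear combination of the $W(\xi)$, $\xi\in M$, and $\tau(O)$ denotes its normalized trace. A \emph{joint eigenvector} is a unit vector which is an eigenvector of $U_L$ and of all the $T_a$.

\subsection{Main results}

Two obstructions enter the statement. A subspace of $M$ is \emph{isotropic} if $\omega$ vanishes on it, which means that the corresponding Pauli operators commute. The other obstruction is the following.

\begin{definition}
The automaton $A$ is \emph{confining} if there are $\xi\in M\setminus\{0\}$, a surjective linear form $\pi:\Z^d\to\Z$, $v\in\Q$ and $C>0$ such that
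$$\forall n\in\Z,\qquad \supp(A^n\xi)\subseteq\{a\in\Z^d:|\pi(a)-vn|\leq C\}.$$
\end{definition}

For $d=1$, this amounts to the existence of a \emph{soliton}, that is, of $\xi\neq0$ with $A^n\xi=u^a\xi$ for some $n\geq1$ and $a\in\Z$.

For $0<\varepsilon<1/2$, let $\cL_\varepsilon$ be the set of primes $L\neq p$ such that the order of $p$ modulo $L$ is at least $L^\varepsilon$. Any other prime $L\leq X$ divides $p\prod_{k\leq X^\varepsilon}(p^k-1)$. Hence $\cL_\varepsilon$ misses only $O(X^{2\varepsilon})$ primes up to $X$, and it has density one among the primes.

\begin{theorem}\label{t:main}
Let $A$ be a Clifford automaton with Floquet operators $U_L$, and let $0<\varepsilon<1/2$. The following are equivalent.
\begin{enumerate}
\item $A$ is not confining, and no power $A^n$, $n\geq1$, preserves a nonzero isotropic $R$-submodule of $M$.
\item All states thermalize: for every local observable $O$,
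$$\sup_\rho\ \limsup_{N\to\infty}\frac1{NL^d}\sum_{0\leq n<N}\ \sum_{a\in(\Z/L\Z)^d}\big|\tr(\rho\,U_L^{-n}T_aOT_a^*U_L^n)-\tau(O)\big|^2$$
tends to $0$ as $L\to\infty$ in $\cL_\varepsilon$. Here $\rho$ runs over all density matrices on $\mathcal H_L$.
\item The strong ETH holds: for every local observable $O$,
$$\sup_\psi|\langle\psi,O\psi\rangle-\tau(O)|$$
tends to $0$ as $L\to\infty$ in $\cL_\varepsilon$. Here $\psi$ runs over all joint eigenvectors.
\end{enumerate}
Moreover, if \textup{(i)} fails, then the strong ETH fails along every sequence of lengths prime to $p$.
\end{theorem}

We assume nothing on the irreducibility of $A$, on its period on the torus, or on the multiplicities of $U_L$. With one qudit per site, condition (i) can be read off the trace of $A$ (Proposition~\ref{p:criterion}). For instance, it holds for the kicked Ising model at a Clifford point in every dimension (Example~\ref{ex:ising}).

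When isotropic submodules are present, we can still say exactly which Pauli operators thermalize. Let $G_L$ be the finite group of transformations $u^aA^n$ acting on configurations on the torus, and set
$$\Theta_L(\xi)=\sup_\rho\frac1{|G_L|}\sum_{g\in G_L}|\tr(\rho\,W(g\xi))|^2.$$

\begin{theorem}\label{t:general}
Suppose that $A$ is not confining, and let $\xi\in M$. If $R[A^n]\xi$ is isotropic for some $n\geq1$, then $\Theta_L(\xi)\geq1/n$ for all $L$. Otherwise, $\Theta_L(\xi)\to0$ as $L\to\infty$ in $\cL_\varepsilon$.
\end{theorem}

This also controls off-diagonal matrix elements. If $\psi,\psi'$ are joint eigenvectors, then $|\langle\psi,W(g\xi)\psi'\rangle|$ does not depend on $g$, so it is at most $4\Theta_L(\xi)^{1/2}$ by polarization.

Our results are limited to Clifford dynamics and give no rate of convergence. Some arithmetic restriction on $L$ is unavoidable (Remark~\ref{r:lengths}), but we do not claim that ours is optimal.

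\subsection{Comparison with earlier work}

The closest result on eigenstates is due to Tsuji~\cite{Tsuji}. He proves the strong ETH for brickwork Clifford circuits on $L$ qubits which act on Pauli operators as a Singer cycle, that is, as an irreducible matrix of order $2^L+1$. A translation invariant automaton never has this property when $L>1$, because the constant configurations form an invariant subspace. Eigenstates of some Clifford automata were examined in~\cite{GZ}.

On the infinite lattice, G\"utschow, Uphoff, Werner and Zimbor\'as~\cite{GUWZ} sorted the automata on a qubit chain into periodic, glider and fractal ones. Kapustin and Radamovich~\cite{KR} proved that automata without solitons thermalize several classes of states, including short-range entangled states near equilibrium, and proposed them as examples of quantum chaos. Property (ii) is of a different nature: it covers every state, but the long time limit is taken at finite volume. Theorem~\ref{t:main} shows that, for eigenstates, the absence of solitons is necessary but not sufficient (Example~\ref{ex:reducible}). It is a many-body analogue of Kelmer's theorem~\cite{Kelmer}, according to which invariant isotropic subspaces are the obstruction to arithmetic quantum unique ergodicity for cat maps.

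The plan of the proof is that of~\cite{RW}, with the translations as commuting symmetries. The theorem of~\cite{EL} has no literal analogue here, since in characteristic $p$ there are further invariant measures of positive entropy~\cite{Einsiedler}. The rigidity theorems of~\cite{HMM,Einsiedler,Sablik} exclude them by ergodicity assumptions, which our limit measures need not satisfy. We therefore observe the system at the dilated times and places $(u^aA^n)^{p^k}$, with $k$ random. The resulting limit measures are also invariant under the Frobenius map, and for such measures we prove a rigidity statement directly. The equidistribution of $p^k$ modulo $L$ then brings the information back to the lattice scale.

\subsection{Organization of the article}

In \S\ref{s:bell}, we attach a classical measure to each state and recall what we need on entropy. Section~\ref{s:algebra} describes the algebra generated by an automaton. In \S\ref{s:rigidity}, we prove the rigidity statement and deduce both theorems. Section~\ref{s:examples} discusses condition (i) and gives examples.

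\section{Bell measures and entropy}\label{s:bell}

In this section, we fix the quantum conventions and state the two entropic facts used later. Throughout, $\chi(t)=e^{2\pi it/p}$ for $t\in\F_p$.

\subsection{Quantum mechanics on the discrete torus}\label{ss:qm}

Let $M_L=M/(u_1^L-1,\ldots,u_d^L-1)M$ be the space of maps $(\Z/L\Z)^d\to\F_p^{2q}$. We use the same letter for an element of $M$ and for its image in $M_L$. The symplectic form of $M_L$ is
\begin{equation}\label{e:periodize}
\omega_L(\xi,\eta)=\sum_{b\in\Z^d}\omega(\xi,u^{Lb}\eta),
\end{equation}
so it is preserved by $A$. The operator $W(\xi)$ is the tensor product of the monomials $X^jZ^k$ in the shift and clock matrices prescribed by $\xi\in M_L$. The product $W(\xi)W(\eta)$ is a multiple of $W(\xi+\eta)$, and these two operators commute if and only if $\omega_L(\xi,\eta)=0$. Finally, $T_aW(\xi)T_a^*=W(u^a\xi)$.

\begin{remark}
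Floquet operators exist when $p\nmid L$. Up to phases, the unitaries implementing $A$ form an affine space over $M_L$, on which the translations act by conjugation. A group of order prime to $p$ acting on an affine space over $\F_p$ fixes the barycenter of any orbit. This gives $U_L$ with $U_L^*T_aU_L\in\mathbb S^1T_a$, and the phase is $1$ because $\tr T_a\neq0$.
\end{remark}

\subsection{Bell measures}

The following measure replaces the Wigner distribution. It is familiar in quantum information as the law of Bell sampling~\cite{Montanaro,GNW}.

\begin{lemma}\label{l:bell}
For every density matrix $\rho$, there is a $G_L$-invariant probability measure $\mu$ on $\Hom(M_L,\F_p)$ such that
$$\forall\xi\in M_L,\qquad\int\chi(x(\xi))\,d\mu(x)=\frac1{|G_L|}\sum_{g\in G_L}|\tr(\rho W(g\xi))|^2.$$
If $\omega_L$ is nondegenerate on a subspace $V$ of dimension $2n$, then $x|_V$ takes each value with probability at most $p^{-n}$.
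\end{lemma}

\begin{proof}
The operators $W(\xi)\otimes\overline{W(\xi)}$ form a unitary representation of the abelian group $M_L$. Its spectral measure in the state $\rho\otimes\overline\rho$ has Fourier coefficients $|\tr(\rho W(\xi))|^2$. We let $\mu$ be the average of this measure over $G_L$.

The $W(\xi)$, $\xi\in V$, span a copy of the algebra of $p^n\times p^n$ matrices, and they are orthonormal for its normalized trace. If $\rho_V$ is the density matrix induced by $\rho$ on this algebra, then
$$\sum_{\xi\in V}|\tr(\rho W(\xi))|^2=p^n\tr(\rho_V^2)\leq p^n.$$
The same holds for each $gV$. Fourier inversion on $V$ gives the bound $p^{-2n}p^n$.
\end{proof}

\subsection{A reminder on entropy and the Pinsker algebra}

Let $(S_a)_{a\in\Z^d}$ be a measure preserving action on a standard probability space $(\Omega,\nu)$, not necessarily ergodic. For a finite partition $\cA$ and $E\subseteq\Z^d$, write $\cA^E=\bigvee_{a\in E}S_a^{-1}\cA$. Given an invariant $\sigma$-algebra $\cG$, the entropy
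$$h(\cA\mid\cG)=\lim_{n\to\infty}n^{-d}H\big(\cA^{[0,n)^d}\mid\cG\big)$$
is also the infimum over $n$, and $h(\cA\vee\cB)=h(\cB)+h(\cA\mid\cB^{\Z^d})$. The \emph{Pinsker algebra} $\Pi$ is the invariant $\sigma$-algebra whose finite partitions are exactly those of zero entropy. It does not change when $\Z^d$ is replaced by $s\Z^d$, so it contains all $s\Z^d$-invariant sets. See~\cite[Ch.~9]{KerrLi} for background.

The next lemma goes back to Berg~\cite{Berg}; see also~\cite{GTW}. We give a proof which does not use ergodicity.

\begin{lemma}\label{l:berg}
If $h(\cA\vee\cB)=h(\cA)+h(\cB)$, then $\cA$ and $\cB$ are conditionally independent given $\Pi$.
\end{lemma}

\begin{proof}
Set $\cG=\cB^{\Z^d}\vee\Pi$. For a finite partition $\cQ\subseteq\Pi$, the addition formula gives $h(\cA\mid(\cB\vee\cQ)^{\Z^d})=h(\cA\vee\cB)-h(\cB)=h(\cA)$. Letting $\cQ$ increase to $\Pi$, we get $h(\cA\mid\cG)=h(\cA)$.

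Consider countably many copies of the system, joined relatively independently over $\cG$. Let $\cA_n$ be the join of the first $n$ copies of $\cA$. Then $h(\cA_n\mid\cG)=nh(\cA)\geq h(\cA_n)$. For a finite partition $\cQ\subseteq\cG$, it follows that
$$h(\cQ)=h(\cQ\vee\cA_n)-h(\cA_n\mid\cQ^{\Z^d})\leq h(\cQ\vee\cA_n)-h(\cA_n)\leq H(\cQ\mid\cA_n).$$
Let $E$ be an atom of $\cA$. By the law of large numbers, the function $\nu(E\mid\cG)$ is measurable with respect to $\bigvee_n\cA_n$. So every finite partition defined by this function has zero entropy. Hence $\nu(E\mid\cG)$ is $\Pi$-measurable and equals $\nu(E\mid\Pi)$.
\end{proof}

\section{The algebra generated by an automaton}\label{s:algebra}

This section is purely algebraic. Its goal is Lemma~\ref{l:periods}, which is the only place where the absence of confinement is used.

\subsection{Preliminary conventions}

Let $F=\F_p(u_1,\ldots,u_d)$ and $F'=\F_p(u_2,\ldots,u_d)$. Eigenvalues are taken in an algebraic closure of $F$. Since $\det A$ is a unit of $R$, we have $A^{-1}\in R[A]$.

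\begin{lemma}\label{l:confining}
$A$ is confining if and only if, in some basis of $\Z^d$, it has an eigenvalue $\gamma u_1^v$ with $v\in\Q$ and $\gamma$ algebraic over $F'$.
\end{lemma}

\begin{proof}
Fix the basis and $v$. Choose $n\geq1$ with $nv\in\Z$ and put $B=u_1^{-nv}A^n$. The condition says that $B$ has an eigenvalue algebraic over $F'$. Equivalently, $P(B)\xi=0$ for some nonzero $P\in F'[X]$ and some nonzero $\xi\in M$. This means that the vectors $B^m\xi$, $m\in\Z$, span a finite dimensional $F'$-space, that is, they involve only finitely many powers of $u_1$. This is confinement with $\pi(a)=a_1$.
\end{proof}

If $p^m\geq2q$, then $A^{p^m}$ is diagonalizable over $\overline F$, by the Jordan decomposition. We will be free to replace $A$ by this power. \emph{Until the end of \S\ref{ss:limit}, we assume that $A$ is diagonalizable over $\overline F$ and not confining.} Then
$$K=F[A]\supseteq\cO=R[A]$$
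is a finite product of finite separable field extensions of $F$.

\subsection{Cartier coefficients}

The letter $Q$ always denotes a power of $p$. For $N\subseteq K$, we write $N^Q=\{f^Q:f\in N\}$. Thus $F^Q=\F_p(u_1^Q,\ldots,u_d^Q)$. Put $E_Q=\{0,\ldots,Q-1\}^d$. By separability, the $Q$-th powers of an $F$-basis of $K$ form an $F$-basis. Hence every ideal $I$ of $K$ satisfies
\begin{equation}\label{e:grading}
I=\bigoplus_{e\in E_Q}u^eI^Q.
\end{equation}
In particular, there are unique $c_{Q,e}\in K$ such that
\begin{equation}\label{e:cartier}
A=\sum_{e\in E_Q}u^e\,c_{Q,e}^Q.
\end{equation}
The following is a form of Christol's theorem~\cite{Christol,SW}.

\begin{lemma}\label{l:christol}
The set $\mathcal C$ of all the $c_{Q,e}$ is finite.
\end{lemma}

\begin{proof}
Define additive maps $C_e:K\to K$, $e\in E_p$, by $f=\sum_eu^eC_e(f)^p$. The $c_{Q,e}$ are obtained from $A$ by iterating them. Choose an $F$-basis $(b_i)$ of $K$ with $b_1=A$, and write $b_i=\Delta^{-1}\sum_jm_{ij}b_j^p$ with polynomials $\Delta$ and $m_{ij}$. For polynomials $r_i$,
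$$C_e\Big(\Delta^{-1}\sum_ir_ib_i\Big)=\Delta^{-1}\sum_jC_e\Big(\Delta^{p-2}\sum_ir_im_{ij}\Big)b_j.$$
The map $C_e$ sends polynomials of degree at most $D$ to polynomials of degree at most $D/p$. So, for $D$ large, the finite set $\{\Delta^{-1}\sum_ir_ib_i:\deg r_i\leq D\}$ contains $A$ and is stable under all the $C_e$.
\end{proof}

Call two field factors of $K$ equivalent if, for every $(Q,e)$, the components of $c_{Q,e}$ in these two factors are both zero or both nonzero. The sum of the factors in one class is an ideal $\epsilon K$, with $\epsilon$ idempotent, which we call a \emph{block}. In a block, each $\epsilon c_{Q,e}$ is either zero or invertible.

\begin{lemma}\label{l:periods}
Let $\epsilon K$ be a block. The differences $e-e'$, taken over all $Q$ and all $e,e'\in E_Q$ with $\epsilon c_{Q,e}=\epsilon c_{Q,e'}\neq0$, generate a finite index subgroup of $\Z^d$.
\end{lemma}

\begin{proof}
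Otherwise, a surjective form $\pi:\Z^d\to\Z$ vanishes on these differences. For each $Q$, it then takes at most $|\mathcal C|$ values on $\{e\in E_Q:\epsilon c_{Q,e}\neq0\}$. Let $K_0$ be a field factor of the block, and let $\lambda\in K_0$ be the component of $A$. Consider the grading
$$K_0=\bigoplus_{j\in\Z/Q\Z}K_{Q,j},\qquad K_{Q,j}=\sum_{\pi(e)\equiv j}u^eK_0^Q.$$
The element $\lambda$ has at most $|\mathcal C|$ nonzero homogeneous components. The grading for $pQ$ refines the one for $Q$, so the number of components is nondecreasing in $Q$, and the components are eventually independent of $Q$. Thus $\lambda$ is a finite sum of elements $w\neq0$ which are homogeneous for every $Q$.

Choose a basis of $\Z^d$ in which $\pi(a)=a_1$. Fix such a $w$, and let $X^m+\sum_{r=1}^m\alpha_rX^{m-r}$ be the characteristic polynomial over $F$ of multiplication by $w$ on $K_0$. Suppose $w\in K_{Q,j}$. In an $F$-basis made of $Q$-th powers, this multiplication has entries in $u_1^jF'(u_1^Q)$. Hence $\alpha_r\in u_1^{jr}F'(u_1^Q)$.

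If $\alpha_r\neq0$, then, as a rational function of $u_1$, its zeros and poles in $\overline{F'}^{\,\times}$ have multiplicities divisible by every $Q$. Therefore $\alpha_r=\gamma_ru_1^{n_r}$ with $\gamma_r\in F'$ and $n_r\equiv jr\bmod Q$. As $\alpha_m\neq0$, we get $mn_r\equiv rn_m$ modulo every $Q$, so $n_r=rv$ with $v=n_m/m$. It follows that $wu_1^{-v}$ is algebraic over $F'$.

Consequently, $\lambda$ lies in a Laurent polynomial ring $\overline{F'}[u_1^{\pm1/n}]$. So does $\lambda^{-1}\in R[\lambda]$. The units of this ring are monomials, and Lemma~\ref{l:confining} shows that $A$ is confining. This is a contradiction.
\end{proof}

\section{Rigidity and thermalization}\label{s:rigidity}

We first prove the rigidity statement. We then construct the measures to which it applies and deduce Theorems~\ref{t:general} and~\ref{t:main}. The group $\Lambda=\Z^d\times\Z$ acts on $K$ and on $M$ through $(a,n)\mapsto u^aA^n$.

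\subsection{Rigidity of Frobenius invariant measures}

Let $(S_g)_{g\in\Lambda}$ be a measure preserving action on a standard probability space $(\Omega,\nu)$. Let $\Pi$ be the Pinsker algebra of the subgroup $\Z^d$.

\begin{proposition}\label{p:rigidity}
There is an integer $s\geq1$, depending only on $A$, with the following property. Let $y$ be a random $\F_p$-linear form on $K$ such that
\begin{itemize}
\item $y(f)\circ S_g=y(gf)$ for all $f\in K$ and $g\in\Lambda$,
\item $(y(f^p))_{f\in K}$ has the same law as $(y(f))_{f\in K}$.
\end{itemize}
Then there is an $s\Z^d$-invariant set $D$ such that
$$\E[\chi(y(1))\mid\Pi]=\mathbf 1_D\,\chi(y(1)).$$
\end{proposition}

In other words, given $\Pi$, the variable $y(1)$ is either determined or unbiased, and the alternative is periodic in space.

\begin{proof}
Write $\phi(f)=\E[\chi(y(f))\mid\Pi]$.

\emph{Step 1: an entropy function.} Let $N\subseteq K$ be an $F^Q$-subspace, spanned by a finite set $\mathcal E$. Let $h_Q(N)$ be the entropy, for the action of $Q\Z^d$, of the partition given by the values of $y$ on $\mathcal E$.

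This does not depend on $\mathcal E$. Indeed, if $f\in N$, then $rf\in\sum_{b\in\mathcal E}R^Qb$ for some nonzero $r\in R^Q$. Among the elements of $R^Q$ supported in $Q\cdot[0,n)^d$, the multiples of $r$ have codimension $O(n^{d-1})$. So adding $f$ to $\mathcal E$ changes the entropy of a cube of side $n$ by $O(n^{d-1})$.

The two assumptions on $y$ give, for $g\in\Lambda$ and for an ideal $I$,
\begin{equation}\label{e:scaling}
h_Q(gN)=h_Q(N),\qquad h_Q(I^Q)=h_1(I),\qquad h_Q(I)=Q^dh_1(I).
\end{equation}
Put $h_Q(N\mid N')=h_Q(N+N')-h_Q(N')$. By Shannon's inequalities, this is nonincreasing in $N'$. Call $N$ and $N'$ \emph{independent} if $h_Q(N\mid N')=h_Q(N)$. This relation is symmetric and passes to subspaces. By Lemma~\ref{l:berg}, it implies that $y(f)$ and $y(f')$ are conditionally independent given $\Pi$ for all $f\in N$ and $f'\in N'$.

By~\eqref{e:scaling}, we have $h_Q(I)=\sum_{e\in E_Q}h_Q(u^eI^Q)$. Since $h_Q$ is subadditive, the sums of the spaces $u^eI^Q$ in~\eqref{e:grading} over two disjoint subsets of $E_Q$ are independent.

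\emph{Step 2: distinct blocks are independent.} Fix an ideal $I$ and a pair $(Q,e)$. Write $I=I'\oplus I''$, where $c_{Q,e}$ is invertible on $I'$ and vanishes on $I''$. Let $N=\bigoplus_{e'\neq e}u^{e'}I^Q$. By~\eqref{e:cartier}, $Af^Q\equiv u^e(c_{Q,e}f)^Q$ modulo $N$ for every $f\in I$. Hence $AI^Q+N=u^eI'^Q+N$ and $AI''^Q\subseteq N$. Therefore
\begin{align*}
h_1(I')&=h_Q(u^eI'^Q\mid N)=h_Q(AI^Q\mid N)\\
&\leq h_Q(AI^Q\mid AI''^Q)=h_1(I)-h_1(I'').
\end{align*}
Thus $h_1(I)=h_1(I')+h_1(I'')$. Starting from $K$ and splitting as long as possible, we find that $h_1(K)$ is the sum of the entropies of the blocks $\epsilon_jK$. So each block is independent of the sum of the others, and
\begin{equation}\label{e:product}
\phi(1)=\prod_j\phi(\epsilon_j).
\end{equation}

\emph{Step 3: one block.} Let $I=\epsilon K$ be a block, and let $e\neq e'$ in $E_Q$ satisfy $\epsilon c_{Q,e}=\epsilon c_{Q,e'}\neq0$. Set
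$$N_1=u^eI^Q,\quad N_2=u^{e'}I^Q,\quad N_3=(u^e+u^{e'})I^Q,\quad N=\bigoplus_{e''\neq e,e'}u^{e''}I^Q.$$
The common coefficient is invertible in $I$, so~\eqref{e:cartier} gives $AI^Q+N=N_3+N$. As $N_3\subseteq N_1+N_2$ is independent of $N$,
$$h_Q(N_3)=h_Q(N_3\mid N)=h_Q(AI^Q\mid N)\leq h_1(I).$$
Each of $N_1,N_2,N_3$ thus has entropy at most $h_1(I)$, while any two of them span $N_1+N_2$, which has entropy $2h_1(I)$. So they are pairwise independent.

It follows that $y_1=y(u^e\epsilon)$, $y_2=y(u^{e'}\epsilon)$ and $y_1+y_2$ are pairwise conditionally independent given $\Pi$. We conclude as in the Kac--Bernstein characterization theorem. With $\phi_i=\E[\chi(y_i)\mid\Pi]$,
$$\phi_1=\E\big[\chi(y_1+y_2)\overline{\chi(y_2)}\mid\Pi\big]=\phi_1|\phi_2|^2,$$
and likewise $\phi_2=\phi_2|\phi_1|^2$. Hence $|\phi_1|=|\phi_2|\in\{0,1\}$. This says that $|\phi(\epsilon)|$ is the indicator function of a set invariant under $S_{e-e'}$.

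By Lemma~\ref{l:periods} and~\eqref{e:product}, there is $s$ depending only on $A$ such that $|\phi(1)|=\mathbf 1_D$ with $D$ invariant under $s\Z^d$. On $D$, the conditional variance $1-|\phi(1)|^2$ of $\chi(y(1))$ vanishes, so $\phi(1)=\chi(y(1))$ there.
\end{proof}

\subsection{Limit measures}\label{ss:limit}

Let $o_L$ be the order of $p$ modulo $L$. The only property of $\cL_\varepsilon$ that we need is
\begin{equation}\label{e:bgk}
\delta_L=\max_{r\not\equiv0\bmod L}\Big|\frac1{o_L}\sum_{0\leq k<o_L}e^{2\pi irp^k/L}\Big|\longrightarrow0\qquad(L\to\infty,\ L\in\cL_\varepsilon).
\end{equation}
It follows from the theorem of Bourgain, Glibichuk and Konyagin~\cite{BGK}: for each $\varepsilon>0$ there is $\kappa>0$ such that $|\sum_{t\in H}e^{2\pi irt/L}|\leq L^{-\kappa}|H|$ for every large prime $L$, every subgroup $H\leq\F_L^\times$ with $|H|\geq L^\varepsilon$, and every $r\not\equiv0$.

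Let $\Omega$ be the compact group of $\F_p$-bilinear maps $Y:K\times M\to\F_p$. It carries the continuous maps
\begin{gather*}
S_gY(f,\eta)=Y(gf,\eta)\quad(g\in\Lambda),\\
JY(f,\eta)=Y(f,A\eta),\qquad\Phi Y(f,\eta)=Y(f^p,\eta).
\end{gather*}
For $s,n\geq1$ and $\eta\in M$, define a function on $\Omega$ by
$$B_{s,n}(\eta)=n^{-d}\sum_{a\in[0,n)^d}\chi\big(Y(u^{sa},\eta)\big).$$

\begin{proposition}\label{p:limit}
Let $\rho_L$ be density matrices, with $L\to\infty$ along a sequence in $\cL_\varepsilon$. After extracting a subsequence, there is a probability measure $\nu$ on $\Omega$, invariant under the $S_g$, $J$ and $\Phi$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $\eta\in M$,
$$\int\chi(Y(1,\eta))\,d\nu=\lim_L\frac1{|G_L|}\sum_{g\in G_L}|\tr(\rho_LW(g\eta))|^2;$$
\item if $\omega(\eta,\eta')\neq0$ and $E\subset\Z^d$ is finite, then $\big(Y(u^a,\eta),Y(u^a,\eta')\big)_{a\in E}$ takes each value with probability at most $p^{-|E|}$;
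\item $\int|B_{s,n}(u_i\eta)-B_{s,n}(\eta)|^2\,d\nu\leq4/n$ for all $s$, $n$, $i$ and $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be distributed according to the measure $\mu_L$ attached to $\rho_L$ by Lemma~\ref{l:bell}. Let $k$ be independent of $x$ and uniform in $\{0,\ldots,o_L-1\}$. Since $\cO$ is commutative of characteristic $p$, the formula
$$Y(f,\eta)=x\big(f^{p^k}\eta\big)$$
defines a random bilinear map on $\cO\times M$. Applying $S_g$ or $J$ replaces $x$ by $x\circ g^{p^k}$ or $x\circ A$, which preserves its law. Applying $\Phi$ replaces $k$ by $k+1$, which changes the law by at most $2/o_L$ in total variation. So any weak limit $\nu_0$ of these laws is invariant under the $S_g$, $J$ and $\Phi$. It satisfies (a), because $Y(1,\eta)=x(\eta)$.

For (b), note that $Y(u^a,\eta)=x(u^{p^ka}\eta)$. By~\eqref{e:bgk} and Weyl's criterion, $rp^k/L$ becomes equidistributed modulo $1$ for each fixed integer $r\neq0$. So, with probability $1-o(1)$ in $k$, the translates of $\supp\eta\cup\supp\eta'$ by the vectors $p^ka$, $a\in E$, are disjoint in $(\Z/L\Z)^d$. In that case the $u^{p^ka}\eta$ and $u^{p^ka}\eta'$ span a nondegenerate subspace of dimension $2|E|$, and Lemma~\ref{l:bell} applies.

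For (c), the family $\chi(x(u^b\eta))$, $b\in(\Z/L\Z)^d$, is stationary. Let $\sigma$ be its spectral measure, a probability measure on $(\Z/L\Z)^d$. At length $L$, the integral in (c) equals
$$\sum_r\sigma(r)\,\big|e^{2\pi ir_i/L}-1\big|^2\ \E_k\prod_{j=1}^d\Big|\frac1n\sum_{0\leq m<n}e^{2\pi ismr_jp^k/L}\Big|^2.$$
Only the terms with $r_i\neq0$ contribute. Keep the factor $j=i$, bound the others by $1$, and expand the square. If $L>sn$, the sum is at most $4(1/n+\delta_L)$. This gives (c).

It remains to extend $\nu_0$ from $\cO\times M$ to $K\times M$. The restriction map on bilinear forms is continuous and surjective, so the probability measures on $\Omega$ lying over $\nu_0$ form a nonempty compact convex set. By the Markov--Kakutani theorem, the subset fixed by the commuting maps $S_g$ and $J$ is nonempty. This subset is mapped into itself by $\Phi$, since $S_g\Phi=\Phi S_{g^p}$ and $J\Phi=\Phi J$. It therefore contains a $\Phi$-invariant measure $\nu$. Properties (a)--(c) only involve $\nu_0$.
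\end{proof}

\subsection{Proof of Theorem~\ref{t:general}}

Suppose first that $R[A^n]\xi$ is isotropic. Its image in $M_L$ is isotropic by~\eqref{e:periodize}, so the corresponding Pauli operators have a common eigenvector. In this state, $|\tr(\rho W(g\xi))|=1$ for all $g$ in a subgroup of $G_L$ of index at most $n$. Hence $\Theta_L(\xi)\geq1/n$.

Suppose now that no $R[A^n]\xi$ is isotropic. This property and the absence of confinement pass to the powers of $A$. Replacing $A$ by $A^m$ can only increase $\Theta_L(\xi)$: an average over $G_L$ in the state $\rho$ is a mean of averages over the smaller group in the states $U_L^j\rho U_L^{-j}$, $0\leq j<m$. So we may assume that $A$ is diagonalizable over $\overline F$. Let $\nu$ be any measure given by Proposition~\ref{p:limit}. By (a), it suffices to show that $\int\chi(Y(1,\xi))\,d\nu=0$.

For each $\eta\in M$, Proposition~\ref{p:rigidity} applies to $y=Y(\cdot,\eta)$ and yields an $s\Z^d$-invariant set $D_\eta$. Let $\beta_\eta$ be the conditional expectation of $\chi(Y(1,\eta))$ given the $s\Z^d$-invariant sets. These sets lie in $\Pi$, so $\beta_\eta$ vanishes outside $D_\eta$.

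We claim that
\begin{equation}\label{e:disjoint}
\omega(\eta,\eta')\neq0\quad\Longrightarrow\quad\beta_\eta\,\beta_{\eta'}=0\quad\text{almost surely}.
\end{equation}
Let $D=D_\eta\cap D_{\eta'}$. Let $\cQ$ be the partition made of $\Omega\setminus D$ and of the level sets of $(Y(1,\eta),Y(1,\eta'))$ in $D$. By Proposition~\ref{p:rigidity}, it is $\Pi$-measurable, so it has zero entropy under $s\Z^d$. On the other hand, $D$ is $s\Z^d$-invariant. By (b), each atom of $\cQ^{s\cdot[0,n)^d}$ contained in $D$ has measure at most $p^{-n^d}$. So this entropy is at least $\nu(D)\log p$. Thus $\nu(D)=0$, which proves~\eqref{e:disjoint}.

By the mean ergodic theorem, $\beta_\eta$ is the limit in $L^2$ of $B_{s,n}(\eta)$. So (c) gives $\beta_{u_i\eta}=\beta_\eta$ almost surely. Together with~\eqref{e:disjoint}, this shows that
$$Z(Y)=\operatorname{span}_{\F_p}\{\eta\in M:\beta_\eta(Y)\neq0\}$$
is almost surely an isotropic $R$-submodule of $M$.

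As $M$ is countable and Noetherian, it has only countably many submodules. Moreover $\beta_\eta\circ J=\beta_{A\eta}$, so the law of $Z$ is invariant under $A$. Every value taken with positive probability thus has a finite orbit, and is preserved by some $A^n$. By our assumption, such a value cannot contain $\xi$. Hence $\beta_\xi=0$ almost surely, and $\int\chi(Y(1,\xi))\,d\nu=\int\beta_\xi\,d\nu=0$. \qed

\subsection{Proof of Theorem~\ref{t:main}}

Assume (i). By Theorem~\ref{t:general}, $\Theta_L(\xi)\to0$ for every $\xi\neq0$. For $O=W(\xi)$, we have $\tau(O)=0$ and the quantity in (ii) is $\Theta_L(\xi)$. The general case of (ii) follows from the Cauchy--Schwarz inequality. Applying (ii) to a joint eigenvector gives (iii). The next proposition completes the proof.

\begin{proposition}
Suppose that \textup{(i)} fails. There are $c>0$ and a finite family of local observables with the following property. For every large $L$ prime to $p$, some joint eigenvector $\psi$ and some $O$ in the family satisfy $\langle\psi,O\psi\rangle\geq\tau(O)+c$.
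\end{proposition}

\begin{proof}
We first construct a matrix $B=u^bA^n$ with $n\geq1$, a subgroup $H\leq\Z^d$, a subspace $Z\subseteq M$ invariant under $B^{\pm1}$ and $H$, and a nonzero $\xi\in Z$ supported in a slab of $w$ consecutive values of $a_1$.

\emph{Isotropic case.} Let $Z\neq0$ be an isotropic submodule preserved by $A^n$. Take $B=A^n$, $H=\Z^d$, and any nonzero $\xi\in Z$.

\emph{Confining case.} Choose a basis in which $\pi(a)=a_1$, and let $B=u_1^{-nv}A^n$ with $nv\in\Z$. Put $H=\{0\}\times\Z^{d-1}$ and $\cO'=\F_p[u_2^{\pm1},\ldots,u_d^{\pm1},B^{\pm1}]$. There is $\xi_0\neq0$ such that all the elements of $\cO'\xi_0$ are supported in one slab of width $\ell$. Set
$$\xi=\sum_{0\leq j<p}u_1^{j\ell}\xi_0,\qquad Z=\cO'\xi,\qquad w=p\ell.$$
Then $Z$ is supported in a slab of width $w$. It is isotropic, because $\omega(f\xi,f'\xi)=p\,\omega(f\xi_0,f'\xi_0)=0$ for $f,f'\in\cO'$.

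In both cases, $Z$ is a submodule of a finitely generated $\F_p[H]$-module, so it has a finite number $m$ of generators. By~\eqref{e:periodize}, its image $Z_L$ in $M_L$ is isotropic for large $L$. Let $V$ be the product of $U_L^n$ with the translation for which $V$ implements $B$.

The joint eigenprojectors of the $W(\zeta)$, $\zeta\in Z_L$, form an affine space over $\Hom(Z_L,\F_p)$. Conjugation by $V$ and by the $T_a$, $a\in H$, acts on it by affine maps. Since $p\nmid L$, the set of points fixed by $H$ is nonempty. It has at most $p^m$ elements, and $V$ permutes them. So there is such a projector $E_0$ commuting with the $T_a$, $a\in H$, and with $V^{m'}$, where $m'=(p^m)!$.

Write $T=T_{(1,0,\ldots,0)}$. Put $E=E_0$ in the isotropic case. In the confining case, put
$$E=\prod_{0\leq j<\lfloor L/w\rfloor}T^{jw}E_0T^{-jw},$$
which is a nonzero projector because its factors act on disjoint slabs. In both cases $E$ commutes with $V^{m'}$.

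Let $P$ be the spectral projector of $W(\xi)$ with $PE_0=E_0$; there are $p$ possibilities. Fix $r$ with $p^{-r}\leq c=(4wnm')^{-1}$, and set $O=\prod_{0\leq j<r}T^{jw}PT^{-jw}$. Then $\tau(O)=p^{-r}$. For large $L$, we have $T_aOT_a^*E=E$ for a proportion at least $1/(2w)$ of the sites $a$.

Let $\rho_1$ be the average of $E/\tr E$ under all translations. It satisfies $\tr(\rho_1O)\geq1/(2w)$. It commutes with the translations and with $V^{m'}$, hence with $U_L^{nm'}$. The average $\rho_2$ of the $U_L^j\rho_1U_L^{-j}$, $0\leq j<nm'$, then commutes with $U_L$ and with the translations, so it is a mixture of joint eigenvectors. As $O\geq0$, we have $\tr(\rho_2O)\geq2c\geq\tau(O)+c$. One of these eigenvectors therefore has the required property.
\end{proof}

\section{The algebraic condition and some examples}\label{s:examples}

We now make condition (i) of Theorem~\ref{t:main} explicit in some cases.

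\begin{proposition}\label{p:criterion}
Condition \textup{(i)} holds if $A$ is not confining and all the $A^n$, $n\geq1$, have irreducible characteristic polynomial over $F$.

If $q=1$ and $\det A=1$, then \textup{(i)} holds if and only if the exponents of $t=\tr A$ span $\Q^d$ and $t$ is not of the form $cu^a+c^{-1}u^{-a}$ with $c\in\F_p^\times$.
\end{proposition}

\begin{proof}
In the first case, a nonzero submodule preserved by $A^n$ has full rank, so it contains $fM$ for some nonzero $f\in R$. This submodule is not isotropic, since $\omega(f\xi,f\eta)=\omega(\xi,f(u^{-1})f(u)\eta)$ and $\omega$ is nondegenerate.

In the second case, the eigenvalues are $\lambda^{\pm1}$ with $t=\lambda+\lambda^{-1}$. If $\lambda^n\in F$, then $\lambda^n$ is a unit of the integrally closed ring $R$. It is then a monomial, and $A$ is confining by Lemma~\ref{l:confining}. By the first part, (i) is thus equivalent to the absence of confinement.

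By Lemma~\ref{l:confining}, confinement means that $t=\gamma u_1^v+\gamma^{-1}u_1^{-v}$ in some basis, with $\gamma$ algebraic over $F'$. For $v=0$, this says that the exponents of $t$ lie in a linear hyperplane. For $v\neq0$, it says that $v\in\Z$ and that $\gamma^{\pm1}\in R$, so that $\gamma u_1^v$ is a monomial $cu^a$.
\end{proof}

For $d=1$ and $p=2$, these are exactly the fractal automata of~\cite{GUWZ}.

\begin{example}\label{ex:ising}
Let $p=2$, $q=1$ and $h\in\{0,1\}$. Consider the kicked Ising model on $(\Z/L\Z)^d$,
$$U_L=\exp\Big(-\frac{i\pi}4\sum_{a\sim b}Z_aZ_b-\frac{i\pi h}4\sum_aZ_a\Big)\exp\Big(-\frac{i\pi}4\sum_aX_a\Big),$$
where the first sum runs over the edges. For $d=1$, this is the self-dual chain of~\cite{BKP}. Conjugation by $e^{-i\pi P/4}$, with $P$ a Hermitian Pauli operator, multiplies by $\pm iP$ the Pauli operators anticommuting with $P$ and fixes the others. Hence
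$$A=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad\tr A=t=h+\sum_{i=1}^d(u_i+u_i^{-1}).$$
The strong ETH holds along $\cL_\varepsilon$ in all cases except $(d,h)=(1,0)$, where it fails.
\end{example}

\begin{example}\label{ex:reducible}
Let $A$ be the previous automaton with $d=h=1$. Two copies $A\oplus A$ have no soliton. However, the diagonal is an invariant isotropic submodule, so the strong ETH fails.

It is restored if one copy drifts relative to the other. Indeed, $A\oplus uA$ is not confining, and the two blocks of its $n$-th power have distinct irreducible characteristic polynomials. A nonzero invariant submodule thus contains $f$ times one of the two summands, with $f\neq0$, and is not isotropic.

The doubled automata of~\cite[\S3]{KR} preserve a Lagrangian submodule. They violate the strong ETH, although they are strongly diffusive.
\end{example}

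\begin{remark}\label{r:lengths}
Theorem~\ref{t:main} cannot hold along all lengths. Let $Q\geq5$ be a power of $p$, and look for $\xi$ supported in $[0,D)^d$ such that
$$\omega(\xi,u^{Qa}A^{Qn}\xi)=0\qquad(a\in\Z^d,\ 0\leq n<2q).$$
These are at most $2q(2D/Q+O(1))^d$ homogeneous quadratic equations in $2qD^d$ unknowns. For large $D$, the Chevalley--Warning theorem gives a solution $\xi\neq0$. Raising the Cayley--Hamilton identity to the power $Q$ extends the equations to all $n\in\Z$. If $Q$ divides $L$, the operators $W(u^{Qa}A^{Qn}\xi)$ therefore commute, and $\Theta_L(\xi)\geq Q^{-d-1}$. This is reminiscent of the scars of cat maps at special values of Planck's constant~\cite{FNDB}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} N.~Anantharaman and L.~Silberman, \emph{A Haar component for quantum limits on locally symmetric spaces}, Israel J. Math. 195 (2013).
\bibitem{Berg} K.~Berg, \emph{Independence and additive entropy}, Proc. Amer. Math. Soc. 51 (1975).
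\bibitem{BKP} B.~Bertini, P.~Kos and T.~Prosen, \emph{Exact spectral form factor in a minimal model of many-body quantum chaos}, Phys. Rev. Lett. 121 (2018).
\bibitem{BKL} G.~Biroli, C.~Kollath and A.~L\"auchli, \emph{Effect of rare fluctuations on the thermalization of isolated quantum systems}, Phys. Rev. Lett. 105 (2010).
\bibitem{BGK} J.~Bourgain, A.~Glibichuk and S.~Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. 73 (2006).
\bibitem{Christol} G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. 9 (1979).
\bibitem{CES} G.~Cipolloni, L.~Erd\H{o}s and D.~Schr\"oder, \emph{Eigenstate thermalization hypothesis for Wigner matrices}, Comm. Math. Phys. 388 (2021).
\bibitem{Deutsch} J.~M.~Deutsch, \emph{Quantum statistical mechanics in a closed system}, Phys. Rev. A 43 (1991).
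\bibitem{Einsiedler} M.~Einsiedler, \emph{Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups}, Bull. London Math. Soc. 36 (2004).
\bibitem{EL} M.~Einsiedler and E.~Lindenstrauss, \emph{Rigidity properties for commuting automorphisms on tori and solenoids}, Ergodic Theory Dynam. Systems 42 (2022).
\bibitem{FNDB} F.~Faure, S.~Nonnenmacher and S.~De~Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. 239 (2003).
\bibitem{GTW} E.~Glasner, J.-P.~Thouvenot and B.~Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems 20 (2000).
\bibitem{GZ} S.~Gopalakrishnan and B.~Zakirov, \emph{Facilitated quantum cellular automata as simple models with nonthermal eigenstates and dynamics}, arXiv:1802.07729.
\bibitem{GNW} D.~Gross, S.~Nezami and M.~Walter, \emph{Schur--Weyl duality for the Clifford group with applications}, Comm. Math. Phys. 385 (2021).
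\bibitem{GUWZ} J.~G\"utschow, S.~Uphoff, R.~F.~Werner and Z.~Zimbor\'as, \emph{Time asymptotics and entanglement generation of Clifford quantum cellular automata}, J. Math. Phys. 51 (2010).
\bibitem{HMM} B.~Host, A.~Maass and S.~Mart\'inez, \emph{Uniform Bernoulli measure in dynamics of permutative cellular automata with algebraic local rules}, Discrete Contin. Dyn. Syst. 9 (2003).
\bibitem{KR} A.~Kapustin and D.~Radamovich, \emph{Chaos and thermalization in Clifford--Floquet dynamics}, arXiv:2601.00511.
\bibitem{KLW} J.~Keating, N.~Linden and H.~Wells, \emph{Spectra and eigenstates of spin chain Hamiltonians}, Comm. Math. Phys. 338 (2015).
\bibitem{Kelmer} D.~Kelmer, \emph{Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus}, Ann. of Math. 171 (2010).
\bibitem{KerrLi} D.~Kerr and H.~Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.
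\bibitem{KIH} H.~Kim, T.~N.~Ikeda and D.~A.~Huse, \emph{Testing whether all eigenstates obey the eigenstate thermalization hypothesis}, Phys. Rev. E 90 (2014).
\bibitem{Montanaro} A.~Montanaro, \emph{Learning stabilizer states by Bell sampling}, arXiv:1707.04012.
\bibitem{RW} G.~Rivi\`ere and L.~L.~Wolf, \emph{On the Lebesgue component of semiclassical measures for abelian quantum actions}, arXiv:2505.16472.
\bibitem{Sablik} M.~Sablik, \emph{Measure rigidity for algebraic bipermutative cellular automata}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{SVW} D.~Schlingemann, H.~Vogts and R.~F.~Werner, \emph{On the structure of Clifford quantum cellular automata}, J. Math. Phys. 49 (2008).
\bibitem{SW} H.~Sharif and C.~Woodcock, \emph{Algebraic functions over a field of positive characteristic and Hadamard products}, J. London Math. Soc. 37 (1988).
\bibitem{Srednicki} M.~Srednicki, \emph{Chaos and quantum thermalization}, Phys. Rev. E 50 (1994).
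\bibitem{SHRE} S.~Sugimoto, J.~Henheik, V.~Riabov and L.~Erd\H{o}s, \emph{Eigenstate thermalisation hypothesis for translation invariant spin systems}, J. Stat. Phys. 190 (2023).
\bibitem{Tsuji} N.~Tsuji, \emph{Strong eigenstate thermalization in Singer-cycle Clifford circuits}, arXiv:2611.22391.
\end{thebibliography}

\end{document}
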